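# SL(2) Characters and Skein Algebras from Level-One Subsurfaces

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

**1.1.** Let $\Sigma=\Sigma_{g,n}$ be a compact connected oriented surface of genus $g$ with $n$ boundary components, or *holes*. Its *level* is $3g+n-3$. Luo [Lu1] calls a function on the isotopy classes of simple loops a *trace function* if it restricts to an $SL(2)$ character on every one-holed torus and four-holed sphere in $\Sigma$. He proves that over a quadratically closed field every trace function is a character, apart from finitely many exceptions on each planar surface.

Both notions make sense over a commutative ring $R$. Trace functions are the solutions of the four polynomial identities of [Lu1, §3.6]. A *character* is the restriction to simple loops of a function on $\pi_1(\Sigma)$ satisfying $f(1)=2$ and $f(xy)+f(xy^{-1})=f(x)f(y)$. Over a quadratically closed field this is the usual notion [Lu1, §1.1].

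**Theorem.** *Let $R\ne0$ be a commutative ring in which $2$ is a unit.*

*(1) If $g\ge2$, every $R$-valued trace function is a character.*

*(2) If $g=1$ and $n\geq2$, the same holds when $R$ is reduced, but it fails over $R[\epsilon]/(\epsilon^2)$.*

*(3) Let $g=0$, and let $R$ have no idempotents except $0$ and $1$. The trace functions which are not characters are exactly*
$$f(\alpha)=2\,(-1)^{\binom{|I\cap M|}{2}}\prod_{i\in I}\varepsilon_i .$$
*Here $I$ is the set of holes on one side of $\alpha$, $M$ is a set of holes of odd size at least $5$, and the signs $\varepsilon_i=\pm1$ have product $(-1)^{\binom{|M|}2}$. Their number is*
$$N_n=2^{n-1}\Big(2^{n-1}-n-\tbinom n3\Big).$$

*Part (1) is false in general if $2$ is not a unit.*

**1.2.** Theorem 1.1 is the commutative case of a result on Kauffman bracket skein algebras. Fix a unit $A\in R$ and put $\delta=A^2+A^{-2}$. The skein algebra $\mathcal S=\mathcal S(\Sigma)$ is free over $R$ on the multicurves [Pr]. One multiplies by superposing, smoothing each crossing in both ways with weights $A^{\pm1}$, and replacing trivial loops by $-\delta$.

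The *product formula* for two simple loops is this expansion, with each multicurve read as the product of its components. For disjoint loops it says that they commute.

A *cross* is a pair of simple loops meeting in four points whose signs alternate along both loops. It looks like two crossed ellipses, with four bigon faces and two square faces.

**Theorem.** *For every $R$ and $A$, the algebra $\mathcal S$ is presented by the simple loops, subject to the product formulas for*

*(a) pairs meeting at most twice, and*

*(b) if $g=0$, crosses in which one square face bounds a disc.*

*All these relations are supported in subsurfaces of level at most two.*

**1.3.** Let $\mathcal L$ be the algebra generated by the simple loops, subject to the product formulas for pairs lying in a one-holed torus or a four-holed sphere. Let $\mathcal K$ be the kernel of $\mathcal L\to\mathcal S$. It measures the failure of reconstruction from level one. The main result is the following.

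**Theorem.** *In (1)–(3), suppose $\delta$ is a unit.*

*(1) If $g\ge2$, then $\mathcal K=0$.*

*(2) If $g=1$ and $n\ge1$, then $\mathcal K$ is free of rank $(n-1)2^{n-1}$, and $\mathcal K^2=0$.*

*(3) If $g=0$, $n\ge1$ and $2$ is a unit, then $\mathcal K$ is free of rank $N_n$. If $\delta^2-2$ is also a unit, then $\mathcal L\cong\mathcal S\times R^{N_n}$ as algebras.*

*(4) If $\delta$ is not a unit, then $\mathcal K\ne0$ when $g\ge2$ and $n\ge1$, and when $g\ge4$.*

**1.4.** The sixteen exceptional functions on $\Sigma_{0,5}$, and the special role of quaternion representations in genus one, were found by Luo [Lu1]. His theorem concerns points over a field, and it does not list the exceptions for $n\ge6$. Lemma 3.1 below is Lickorish's surgery, as used in [Lu1, §3.7], with a closer count of intersections.

Bullock and Przytycki [BP] presented the skein algebras of the level-one surfaces and of $\Sigma_{1,2}$. Cooke and Lacabanne [CL] treated $\Sigma_{0,5}$. The closest general result is Chen's [Ch]. For $\delta$ a unit, he gives generators depending on a cutting graph, and shows that relations of degree at most six on subsurfaces suffice. Our presentations are infinite, but they are invariant under the mapping class group, like Luo's presentation of that group [Lu2].

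A finite presentation conjectured by Santharoubane was disproved by Guu [Gu]. Sarafannikov [Sa] presented the generic genus two double affine Hecke algebra by level-one relations and left the skein specialization open. Theorem 1.3(1) shows that the full set of level-one relations suffices there. It does not decide whether his finite list does.

**1.5.** In §2 we fix notation, and in §3 we prove Theorem 1.2. Planar surfaces are treated in §4 and §5, genus one in §6, and higher genus in §7, where Theorem 1.1 is also deduced. Remaining questions are in §8.

## §2. Preliminaries on Products of Loops

**2.1.** Loops are simple, and a trivial loop stands for $-\delta$. Pairs are transverse but need not be in minimal position. Subsurfaces need not be essential, so every embedding of surfaces induces maps of our algebras. Reversing all products replaces $A$ by $A^{-1}$, so each one-sided statement has a mirror image. Put $\kappa=A^2-A^{-2}$.

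The *faces* of a pair are the boundary circles of a regular neighborhood of its union. A face is *empty* if it bounds a disc outside that neighborhood. Two faces are *joined* if they lie on the same complementary component. The *genus* of a face is the genus of that component.

We use the following product formulas; compare [BP]. If $x,y$ meet once, then, with $T_x$ the Dehn twist,
$$xy=A\,T_xy+A^{-1}T_x^{-1}y,\qquad T_yx=T_x^{-1}y.\tag{2.1}$$

If $x,y$ meet twice with opposite signs, they span a four-holed sphere, and
$$xy=A^2z+A^{-2}z'+p.\tag{2.2}$$
Here $p=b_ib_j+b_kb_l$, where $z$ and $z'$ separate the boundary loops $b_i,b_j$ from $b_k,b_l$. In $yx$, the loops $z,z'$ are exchanged.

A *twisted pair* $(\alpha,\beta)$ meets twice with equal signs. It spans a two-holed torus with faces $\partial_1,\partial_2$. Let $p_1,p_2$ be the edges of $\alpha$, let $q_1,q_2$ be those of $\beta$, and put $[ij]=p_i\cup q_j$. Then
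$$\alpha\beta=A^{\pm2}[11][22]+A^{\mp2}[12][21]+\partial_1+\partial_2.\tag{2.3}$$

Place holes $1,\dots,4$ at the corners of a square, in a disc with boundary $5$. Write $(ij)$ and $(ijk)$ for the convex loops around the indicated holes, and $(i5)$ for the convex loop around the three corners other than $i$. For a suitable direction of numbering,
$$\begin{aligned}(13)(24)={}&b_1b_2b_3b_4+A^2\big((12)b_3b_4+(34)b_1b_2\big)+A^{-2}\big((23)b_1b_4+(14)b_2b_3\big)\\&+A^4(12)(34)+A^{-4}(23)(14)+\textstyle\sum_{i\le4}b_i\,(i5)+\delta b_5.\end{aligned}\tag{2.4}$$
Fill hole $5$ and put $x=(12)$, $y=(23)$. With $\{z,z'\}=\{(13),(24)\}$ this becomes
$$zz'=b_1b_2b_3b_4+A^2x(b_1b_2+b_3b_4)+A^{-2}y(b_2b_3+b_1b_4)+A^4x^2+A^{-4}y^2+\textstyle\sum b_i^2-\delta^2.\tag{2.5}$$

**2.2.** Let $\Lambda$ be the algebra generated by loops, subject only to the commutation of disjoint loops. Let $s:\mathcal S\to\Lambda$ be the linear map sending a multicurve to the product of its components. Define the *defect* by $D(x,y)=s(x)s(y)-s(xy)$. Associativity gives
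$$D(xy,z)+D(x,y)s(z)=D(x,yz)+s(x)D(y,z).\tag{2.6}$$
Products inside $D$ are taken in $\mathcal S$, and we omit $s$ from now on. Let $\mathfrak a_k$ be the ideal generated by the defects of pairs of loops meeting at most $k$ times.

**Lemma.** *If each component of a multicurve $m$ meets a multicurve $m'$ at most $k$ times, then $D(m,m')$ and $D(m',m)$ lie in $\mathfrak a_k$. In particular, $\bigcup_k\mathfrak a_k$ is the kernel of $\Lambda\to\mathcal S$.*

*Proof.* Induct on $k$ and then on the number of components. First let $m=\alpha$ be a loop, and write $m'=\beta\cup m''$. If $\alpha$ misses $\beta$, then $D(\alpha,m')=\beta D(\alpha,m'')$. Otherwise $D(\alpha,m')=D(\alpha,\beta)m''+D(\alpha\beta,m'')$, and each term of $\alpha\beta$ meets $m''$ fewer than $k$ times.

For $m=\alpha\cup m^*$, use $D(m,m')=\alpha D(m^*,m')+D(\alpha,m^*m')$. The other order is the mirror image. $\square$

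Let $\mathcal L'$ be the quotient of $\Lambda$ by (2.1), (2.2), and those relations (2.3) in which a face is empty. Both $\mathcal L$ and $\Lambda/\mathfrak a_2$ are quotients of $\mathcal L'$. The lemma shows that $D(m,m')=0$ in $\mathcal L'$ if $k\le1$, or if $k=2$ and both multicurves lie in one planar subsurface. We use this without comment.

**2.3.** A loop $y$ *threads* a crossing $v$ of $(\alpha,\beta)$ if it meets $\alpha\cup\beta$ only at $v$ and crosses both loops there. In an annulus about $y$, the loops $\alpha,\beta$ are arcs crossing once. Hence, for one sign $\eta$:

- $T_y^\eta\alpha$ meets $\beta$ only at the other crossings;
- $T_y^{2\eta}\alpha$ meets $\beta$ as $\alpha$ does, except that the sign at $v$ is reversed.

## §3. Reduction to Level Two

**3.1. Lemma.** *If $\alpha,\beta$ meet in $k\ge3$ points and do not form a cross, then $D(\alpha,\beta)\in\mathfrak a_{k-1}$.*

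*Proof.* In a level-one surface, a loop of slope $u\in\mathbb Z^2$ meets an arc of slope $v$ in $|\det(u,v)|$ points. Exchanging $\alpha,\beta$ and taking mirror images if necessary, we are in one of two cases.

*Case 1: two crossings consecutive on $\beta$ have the same sign.* The loop $\alpha$ and the arc of $\beta$ between them span a one-holed torus. In suitable coordinates $\alpha$ has slope $(1,0)$. The loop $\beta$ meets this torus in one arc of slope $(1,2)$ and $k-2$ arcs of slopes $(0,1)$ or $(1,1)$. Put $r=1$.

*Case 2: the signs alternate along both loops, and $k\ge6$.* The loop $\alpha$ and an arc of $\beta$ through three consecutive crossings span a four-holed sphere. Now $\alpha$ has slope $(1,0)$, and $\beta$ meets the sphere in one arc of slope $(1,3)$ and $k-3$ arcs of slopes $(0,1)$ or $(1,1)$. Put $r=2$.

In both cases let $x,y$ be the loops of slopes $(0,1),(1,1)$. They meet $r$ times. The numbers $|x\cap\beta|$ and $|y\cap\beta|$ are positive and have sum $k$. Relabel so that $|y\cap\beta|>r$.

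The product $xy$ contains $\alpha$ with a unit coefficient. Its other terms involve the loop of slope $(1,2)$ and, in Case 2, the boundary loops. Each of these meets $\beta$ at most $k-2$ times. So, modulo $\mathfrak a_{k-1}$, a unit multiple of $D(\alpha,\beta)$ equals $D(xy,\beta)\equiv D(x,y\beta)$. Each term of $y\beta$ meets $x$ at most $|x\cap\beta|+r<k$ times, and Lemma 2.2 finishes the proof. $\square$

Applying the lemma inside level-one subsurfaces shows that $\mathcal L$ is the quotient of $\mathcal L'$ by the relations (2.5).

**3.2.** Let $(\alpha,\beta)$ be a cross. Divide each square face into two triangles by an arc joining its two $\alpha$-edges. Suppose one of the four triangles is empty.

Contracting the two arcs turns $\alpha$ into two loops $x,y$. These and $z=\beta$ are arranged like the three coordinate great circles of a sphere. Color the octants alternately. The four triangles have one color, called *even*, and the four bigons have the other. Let $\gamma_{xy}=\alpha$ be the smoothing of $x\cup y$ which merges the even octants in pairs. Define $\gamma_{yz}$ and $\gamma_{zx}$ similarly.

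**Lemma.** *The crosses $(\gamma_{xy},z)$, $(\gamma_{yz},x)$, $(\gamma_{zx},y)$, taken in either order, all have the same defect in $\mathcal L'$.*

*Proof.* The other connected smoothing of $x\cup y$ forms an empty bigon with $z$, so it can be made to meet $z$ twice. Each component of the disconnected smoothings also meets $z$ twice. Hence $D(xy,z)=A^{\pm2}D(\gamma_{xy},z)$, and similarly for the other orders.

A rotation of order three shows that the exponent is the same for $xy,yz,zx$, and opposite for the reversed products. By (2.6), $D(xy,z)=D(x,yz)$ and $D(yx,z)=D(y,xz)$. Therefore
$$D(\gamma_{xy},z)=D(x,\gamma_{yz})=D(y,\gamma_{zx}).$$
Now permute $x,y,z$ cyclically. $\square$

We record three consequences.

(i) The three crosses have the same bigons. Each division of the bigons into opposite pairs occurs once. So does each pairing of the even triangles into squares.

(ii) Let $v$ be a crossing of any cross. Its defect equals that of a cross with the same bigons and one empty square, the other square enclosing both old squares along an arc through $v$. To see this, cut off an empty triangle from each square, on the side away from $v$.

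(iii) Suppose one square is empty, so that the cross lies in a five-holed sphere. Then its defect is fixed by the half twist exchanging any two adjacent bigons. Indeed, the triangles can be chosen so that $y$ encloses just these two holes. Then $\gamma_{xy}$ and $\gamma_{yz}$ arise from $x$ and $z$ by opposite half twists about $y$, so $(\gamma_{xy},z)$ and $(x,\gamma_{yz})$ differ by a half twist.

**3.3. Proof of Theorem 1.2.** For $g=0$, combine Lemma 2.2, Lemma 3.1 and 3.2(ii).

Let $g\ge1$ and work modulo $\mathfrak a_2$. By Lemma 3.1, a pair meeting at most four times has zero defect unless it is a cross. It suffices to show that every cross $(\alpha,\beta)$ has zero defect too.

*(a) The two squares, or two adjacent bigons, are joined.* These faces occupy opposite corners at a crossing, so some loop $y$ threads that crossing. The loop $x=T_y^\eta\alpha$ meets $\beta$ three times, and $(T_y^{2\eta}\alpha,\beta)$ is not a cross. Thus a unit multiple of $D(\alpha,\beta)$ equals $D(yx,\beta)=D(y,x\beta)$. This is zero, since the terms of $x\beta$ meet $y$ at most twice.

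By 3.2(i), case (a) also covers two joined opposite bigons. It covers a square of positive genus as well: divide that square by a nonseparating arc.

*(b) A bigon and a square are joined.* The defect is symmetric by Lemma 3.2, so we may assume their common edge $a$ belongs to $\beta$. Some loop crosses $a$ once and misses the rest of $\alpha\cup\beta$. Together with $\alpha$ and $a$, it spans a two-holed torus $N$ with boundary $\alpha\cup\alpha_0$. The loop $\beta$ meets $N$ in the nonseparating arc $a$ and in two parallel arcs from $\alpha$ to $\alpha_0$.

This arc system is unique up to homeomorphism. Hence $N$ is spanned by a twisted pair $(z,z')$ whose edges $p_1,p_2,q_1,q_2$ meet $\beta$ in $2,1,1,0$ points. (In the model, the parallel arcs cross $p_1$, and $a$ turns around a corner between $p_2$ and $q_1$.)

Now $D(z'z,\beta)=D(z',z\beta)=0$, because the terms of $z\beta$ meet $z'$ at most three times. In the expansion (2.3) of $z'z$, every loop except $\alpha$ meets $\beta$ at most three times. Hence $D(\alpha,\beta)=0$.

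*(c) No two faces are joined.* Some face has positive genus, and by (a) we may assume it is a bigon. Let $\alpha_0$ be the band sum of $\alpha$ with the boundary of a one-holed torus in that face. Then $\alpha\cup\alpha_0$ bounds a two-holed torus which $\beta$ crosses in four parallel arcs.

Choose $(z,z')$ in it with edge counts $4,0,0,0$. The loops $z',[21],[22]$ miss $\beta$. Each of $z,[11],[12]$ meets $\beta$ four times and is crossed once by a loop missing $\beta$. By (b), these three loops have zero defect with $\beta$. So $D(z'z,\beta)=z'D(z,\beta)+D(z',z\beta)=0$, and (2.3) gives $D(\alpha,\beta)=-D(\alpha_0,\beta)$. In the cross $(\alpha_0,\beta)$ the handle lies in a square, so (a) applies. $\square$

## §4. The Five-Holed and Six-Holed Spheres

From here through §7.2, $\delta$ is a unit. For a loop $c$ put $\bar c=-c/\delta$. For a boundary loop put $\sigma_i=\bar b_i$; this element is central. In this section $c_{ij}$ denotes any loop enclosing exactly the holes $i,j$, and distinct indices denote distinct holes.

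**4.1.** Consider a cross with squares $i,k$ and a bigon $j$. Let $c=c_{ij}$ surround an arc crossing $\beta$ once and missing $\alpha$. Let $H$ be the half twist about $c$, and let $\beta_1$ be $\beta$ pushed across hole $i$.

By (2.6), $cD(\alpha,\beta)=D(c\alpha,\beta)=D(\alpha,c\beta)$. Expand $c\beta$ by (2.2). The loop multiplying $b_i$ forms an empty bigon with $\alpha$, so
$$c_{ij}D(\alpha,\beta)=A^{\pm2}D(H\alpha,H\beta)+A^{\mp2}D(H^{-1}\alpha,H^{-1}\beta)+b_jD(\alpha,\beta_1).\tag{4.1}$$

**4.2.** Let $P=\Sigma_{0,5}$. The half twists of 3.2(iii) generate the group of mapping classes fixing hole $i$. So all crosses with square $i$, one empty square, and the other holes as bigons have the same defect $E_i\in\mathcal L(P)$. By Theorem 1.2, the $E_i$ generate $\mathcal K(P)$.

**Proposition.** *The element $e=\sigma_iE_i$ is central and independent of $i$. It satisfies*
$$\sigma_i^2e=e,\qquad \sigma_1\cdots\sigma_5\,e=e,\qquad \bar c_{ij}e=-\sigma_i\sigma_je.$$

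*Proof.* Fill hole $k$ in (4.1). The last defect becomes a level-one relation, so
$$c_{ij}E_i=\delta E_j=E_ic_{ij}.$$
It follows that $c_{il}E_k=\delta^{-1}c_{il}E_ic_{ik}=E_lc_{ik}$. Hence $\mathcal K=E_i\mathcal L=\mathcal LE_i$ for each $i$, and the left action of $c_{il}$ on $\mathcal K$ depends only on $\{i,l\}$.

Let $C$ be the algebra of left multiplications on $\mathcal K$. It is commutative by (2.2), and an element of $C$ killing one $E_i$ is zero. Put $\gamma_{ij}=c_{ij}/\delta\in C$. Acting on $E_i$ gives $\gamma_{ij}^2=1$ and $\gamma_{kl}\gamma_{ik}=\gamma_{il}$. Comparison with (2.2) for $c_{kl}c_{ik}$ yields
$$\sigma_i\sigma_l=\sigma_k\gamma_{jm}.\tag{4.2}$$

We show that the $\sigma_i$ are units in $C$, using the notation of (2.4). Let $x$ be the loop other than $(23)$ which encloses holes $2,3$ in the product $(12)(13)$. Every loop in (2.4) meets $(12)$ at most twice. So $(12)E_5=D((12)(13),(24))$, which is a unit multiple of $D(x,(24))$.

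The product $x\cdot(23)$ is given by (2.5), and all loops in its expansion meet $(34)$ at most twice. Thus (2.6) gives $D(x,(23)(34))=0$. The product $(23)(34)$ contains two loops enclosing holes $2,4$. One is $(24)$, and the other meets $x$ twice. Its remaining terms are $b_2b_4+b_3(234)$. Therefore $(12)E_5\in b_3\mathcal K=b_3CE_5$. So $\sigma_3$ is a unit in $C$, and by symmetry so is every $\sigma_i$.

Exchanging $j,k$ in (4.2) gives $\sigma_j=\sigma_k\gamma_{jk}$. Substituting back gives $\sigma_k=\gamma_{il}\gamma_{jm}$. Hence $\sigma_k^2=1$, $\gamma_{jk}=\sigma_j\sigma_k$ and $\prod\sigma_i=1$. In particular $\sigma_iE_i=\sigma_jE_j$. The mirror argument gives the same formulas for the right action, so $e$ is central. $\square$

For a five-holed sphere $P\subset\Sigma$, write $e(P)$ for the image of $e$ in $\mathcal L(\Sigma)$.

**4.3.** Let $Q=\Sigma_{0,6}$, with holes $i,j,k,l,m,n$. Merging holes $i,j$ along an arc gives a five-holed sphere $P$. Put $e^{ij}=e(P)$. By Proposition 4.2, a cross in $P$ with the merged hole as its nonempty square has defect $\sigma_k\sigma_l\sigma_m\sigma_ne^{ij}$.

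Two disjoint arcs from $i$ to $j$ which enclose one hole pass through consecutive crossings of a cross with squares $i,j$. Any two arcs are connected by a sequence of such steps. So 3.2(ii) shows that $e^{ij}$ does not depend on the arc.

**Proposition.** *(a) $e^{ij}+e^{kl}=e^{il}+e^{jk}$.*

*(b) $\sigma_i^2e^{ij}=e^{ij}$.*

*(c) If $2$ is a unit, then $e^{ij}\in\mathcal Le^{ia}+\mathcal Le^{jb}$ for any holes $a\ne i$ and $b\ne j$.*

*Proof.* Put $\Pi=\prod\sigma_i$ and $X_{ij}=\sigma_i\sigma_j\bar c_{ij}$. Proposition 4.2 and (4.1) give, for any choice of the loops $c_{ij}$,
$$X_{ij}e^{ij}=\Pi e^{ij},\qquad X_{ij}e^{kl}=-e^{kl},\qquad X_{ij}e^{ik}=\Pi e^{ij}-e^{jk}.\tag{4.3}$$
For the last formula, put $\tau=\sigma_l\sigma_m\sigma_n$. Then (4.1) reads $\bar c_{ij}\sigma_j\tau e^{ik}=\sigma_j\sigma_ke^{ij}-\sigma_i\tau e^{jk}$, and we multiply by $\sigma_i\tau$.

By (2.2), the commutator of $c_{ij}$ and $c_{il}$ is $\pm\kappa(c_{jl}-c'_{jl})$, which kills $e^{ik}$. Thus
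$$X_{ij}X_{il}e^{ik}=\Pi^2e^{ij}-\Pi e^{jl}+e^{kl}$$
is symmetric in $j,l$. That is, $\Pi^2(e^{ij}-e^{il})=e^{kj}-e^{kl}$. Since four holes are available for $i$ and $k$, the right side is independent of $k$. This proves (a).

Applying $X_{ij}$ to (a) gives $\Pi e^{ij}=e^{ij}$. By (a) and (4.3), $X_{ij}e^{ik}=X_{il}e^{ik}$. So (2.2) for $c_{ij}c_{jl}$, acting on $e^{ik}$, gives
$$\bar c\,e^{ik}=-\sigma_i\sigma_j\sigma_le^{ik}$$
for any loop $c$ enclosing $i,j,l$. The same loop encloses $k,m,n$, so $\bar c\,e^{ik}=-\sigma_k\sigma_m\sigma_ne^{ik}$ as well. Together with $\Pi e^{ik}=e^{ik}$, this proves (b).

Part (c) is trivial if $a=j$ or $b=i$. If $a=b$, it follows from (4.3). Otherwise (a) and (4.3) give $2e^{ij}=(1+X_{ij})(e^{ia}+e^{jb})$. $\square$

## §5. Exceptional Functions on Planar Surfaces

In this section $\Sigma=\Sigma_{0,n}$ and $2\delta$ is a unit. Write $c_I$ for a loop enclosing the set $I$ of holes. With the holes in convex position, the twists about the convex loops $c_{jk}$ generate the pure mapping class group modulo boundary twists [FM].

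**5.1. Lemma.** *Let $C$ be the quotient of $\mathcal L$ by the relations $c^2=\delta^2$ for all loops $c$. Then $C$ is a product of copies of $R$, one for each of the distinct homomorphisms*
$$\chi(\bar c_I)=(-1)^{\binom{|I\cap M|}2}\prod_{i\in I}\varepsilon_i,\qquad |M|\text{ odd},\quad \prod_{i=1}^n\varepsilon_i=(-1)^{\binom{|M|}2}.$$

*Proof.* Consider the image in $C$ of the algebra of a four-holed sphere. After splitting it by central idempotents, its four boundary elements $\sigma_i$ are $\pm1$.

If $\prod\sigma_i=-1$, all the sums $p$ in (2.2) vanish. Then (2.5) gives $zz'=\delta^2$. Hence $z'=z$ and $\bar x\bar y\bar z=-1$.

If $\prod\sigma_i=1$, multiply loops by signs depending on their mod $2$ homology classes so that all $\sigma_i=1$. Then $p=2\delta^2$. With $\lambda=\delta^2-2$, repeated use of (2.2) gives the Askey–Wilson relation
$$x^2y+yx^2-\lambda xyx=(4-\lambda^2)y+(2-\lambda)p(\delta+x).$$
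In $C$ it becomes $\lambda(\delta^2y-xyx)=(2-\lambda)p(\delta+x)$. Conjugation by $x$ negates the left side and fixes the right, so both vanish. Both $\lambda$ and $2-\lambda$ therefore kill $xy-yx$, and $x,y$ commute.

Split further so that $x,y,z,z'$ are $\pm\delta$. Two of $x,y,z$ agree, say $x=y$. Adding the formulas for $xy$ and $yx$ gives $z+z'=-2\delta$, so $z=z'=-\delta$. Then (2.5) gives $x=-\delta$. Undoing the sign change, every loop enclosing holes $i,j$ has $\bar c=\sigma_i\sigma_j$.

Conversely, the values found in either case satisfy (2.2) and (2.5).

In both cases $z=z'$. So twisting a loop about another loop which meets it twice does not change its value in $C$. A convex loop around consecutive holes meets each generator $c_{jk}$ at most twice. Hence the value of $c_I$ depends only on $I$. Any two sets are enclosed by loops meeting at most twice, so $C$ is commutative. It is thus a product of quotients of $R$, on each of which every $\bar c_I$ is $\pm1$.

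On a nonzero factor, put $\omega(I,J)=\bar c_I\bar c_J\bar c_{I\cup J}$ for disjoint $I,J$. For disjoint $I,J,U$, the two cases above show that $\omega(I\cup J,U)=\omega(I,U)\omega(J,U)$. They also show that the number of $-1$'s among $\omega(I,J),\omega(I,U),\omega(J,U)$ is never two.

Join two holes when $\omega=-1$. The resulting graph is a disjoint union of cliques. If $ab$ and $cd$ were edges in different cliques, the sets $\{a,c\},\{b\},\{d\}$ would give exactly two $-1$'s. So there is at most one nontrivial clique $M$; if there is none, take $|M|=1$. Since $\omega(\{i\},\{i\}^c)=1$, all degrees are even and $|M|$ is odd. This gives the stated formula.

Finally, each such formula defines a homomorphism. Of the four sets of holes cut off by a four-holed sphere, either one or three meet $M$ in an odd number of elements. These possibilities are the two cases above. $\square$

**5.2. Lemma.** *We have $\mathcal K=\sum_P\mathcal Le(P)=\sum_Pe(P)\mathcal L$, and both actions of $\mathcal L$ on $\mathcal K$ factor through $C$.*

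*Proof.* By Theorem 1.2, the $e(P)$ generate $\mathcal K$ as a two-sided ideal. Fix a loop $c$. Call $P'$ *adapted* if $e(P')$ commutes with $c$ and is killed by $c^2-\delta^2$. We claim that each $e(P)$ lies in the left ideal generated by the adapted $e(P')$.

Put $c$ in minimal position with $\partial P$ and induct on $|c\cap\partial P|$. If $c\subset P$, use Proposition 4.2. If $c$ lies outside $P$, it is a hole of a six-holed sphere containing $P$, and Proposition 4.3(b) applies.

Otherwise, add to $P$ a neighborhood of an arc of $c\setminus P$. This gives a six-holed sphere $Q$ with two new holes $i,j$, and $|c\cap\partial Q|=|c\cap\partial P|-2$.

There is an arc in $Q\setminus c$ from $i$ to another hole. If $c\subset Q$, this holds because $c$ is not parallel to $i$. If $c\cap Q$ consists of arcs and there were no such arc, then the components of $Q\setminus c$ touching $i$ would be bordered only by arcs from $i$ to itself. They would then fill $Q$, which is absurd. The same holds for $j$.

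Merging along these two arcs gives five-holed spheres whose boundaries meet $c$ fewer times than $\partial P$ does. Proposition 4.3(c) completes the induction.

The claim gives $e(P)c\in\sum\mathcal Le(P')$ and $e(P)(c^2-\delta^2)=0$. The lemma follows from these statements and their mirror images. $\square$

**5.3. Proof of Theorem 1.3(3).** Let $u_\chi\in C$ be the idempotent belonging to $\chi=\chi_{M,\varepsilon}$. By Lemma 5.2, the elements $u_\chi e(P)$ span $\mathcal K$ over $R$. Call a hole of a subsurface *odd* or *even* according to the number of elements of $M$ that it cuts off.

If $P$ has an even hole, then $\omega=1$ on some pair of its holes. Proposition 4.2 then gives $u_\chi e(P)=0$. So only the $\chi$ with $|M|\ge5$ contribute, and there are $N_n$ of them.

We show that $u_\chi e(P)$ is the same for all $P$ with five odd holes. In a six-holed sphere with just one even hole $i$, Proposition 4.3(a) shows that $u_\chi e^{ij}$ is independent of $j$. Thus an even part of one hole of $P$ may be transferred to any other hole.

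By such transfers, we may arrange that four holes of $P$ are actual components of $\partial\Sigma$ belonging to $M$. Each generator $c_{jk}$ then either misses $\partial P$ or lies in a six-holed sphere containing $P$. By §4.3 its twist fixes $e(P)$. Hence $u_\chi e(P)$ depends only on the four chosen holes. One further transfer replaces any of them by another element of $M$.

Call the common element $k_\chi$. Substitute $b_i=-\delta\sigma_i$ and $(ij)=\delta\sigma_i\sigma_j$ in (2.4). The left side minus the right side is $\rho\sigma_5$, where
$$\rho=4\delta^2(2-\delta^2).$$
Hence $\chi(k_\chi)=\rho$, while $\chi'(k_\chi)=0$ for $\chi'\ne\chi$.

Over the domain $\mathbb Z[\frac12,A^{\pm1},\delta^{-1}]$, the $k_\chi$ are therefore a basis of $\mathcal K$. Since $\mathcal S$ is free, forming $\mathcal K$ commutes with base change, so they are a basis over $R$. If $\rho$ is a unit, the $k_\chi/\rho$ are orthogonal idempotents spanning the ideal $\mathcal K$. Thus $\mathcal L\cong\mathcal S\times R^{N_n}$. $\square$

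## §6. Surfaces of Genus One

Let $\Sigma=\Sigma_{1,n}$. We first work in $\mathcal L'$. By Theorem 1.2, the kernel $\mathcal K'$ of $\mathcal L'\to\mathcal S$ is generated by the defects of twisted pairs. The two faces of such a pair divide the holes into sets $I$ and $I^c$.

**6.1. Lemma.** *The defect depends only on $\{I,I^c\}$; call it $E(I)$. We have $E(\emptyset)=0$, and $uE(I)=E(I)u=0$ for every nonseparating loop $u$.*

*Proof.* Let $y$ thread a crossing of the twisted pair $(\alpha,\beta)$. Then $x=T_y^\eta\alpha$ meets each of $y,\beta$ once, so $D(xy,\beta)=D(x,y\beta)$. The pairs $(T_y^{2\eta}\alpha,\beta)$ and $(x,T_y^{-\eta}\beta)$ meet twice with opposite signs and have zero defect. What remains is
$$A^\eta D(\alpha,\beta)=A^\eta D(T_y^\eta\alpha,T_y^\eta\beta).$$
So $T_y$ fixes the defect.

In $\mathbb R^2/\mathbb Z^2$ take $\alpha=\{X-Y=\frac12\}$ and $\beta=\{X+Y=\frac12\}$. Put the holes of $I$ near $(0,0)$ and the others near $(\frac12,\frac12)$, all at distinct heights. Each horizontal loop between holes, and the vertical loop $X=\frac14$, can be isotoped to thread a crossing. Their twists generate the pure mapping class group modulo boundary twists [FM]. That group is transitive on the ordered twisted pairs with a given division of the holes. This proves the first assertion. The equality $E(\emptyset)=0$ is a relation of $\mathcal L'$.

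Obtain $u$ by pushing $\alpha$ across all the holes of one face. Then $u$ misses $\alpha$, and $(u,\beta)$ is a twisted pair with an empty face. By (2.6),
$$uE(I)=D(\alpha,u\beta)-D(u,\alpha\beta).$$
Each loop in $\alpha\beta$ either meets $u$ once, or is separating and meets $u$ at most twice. The same holds for $u\beta$ and $\alpha$. So $uE(I)=0$. Apply mapping classes and take mirror images. $\square$

**6.2.** Let $s_I$ denote a separating loop cutting off a disc with the holes $I$. Put $\sigma_I=\prod_{i\in I}\sigma_i$. Let $\mathcal N$ be the span of the products of two nonseparating loops.

Suppose $s_I,s_J,s_{J'}$ bound a pair of pants, with $I=J\sqcup J'$. Attach along $s_I$ a pair of pants whose other two boundary loops are nonseparating. Formula (2.2) in the resulting four-holed sphere gives
$$A^2s_I+A^{-2}s_I'+s_Js_{J'}\in\mathcal N.$$
Choose $s_{I^c}$ disjoint from this sphere. It cobounds a two-holed torus with each of $s_I$ and $s_I'$. By (2.3) and Lemma 6.1, $s_I-s'_I\in\mathcal N$. Hence $\delta s_I+s_Js_{J'}\in\mathcal N$. If $I$ contains all the holes, (2.3) also gives $s_I-\delta\in\mathcal N$.

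By induction, $\bar s_I$ acts on both sides of every $E(J)$ as the central element $\sigma_I$. Moreover $\sigma_1\cdots\sigma_n$ acts as $-1$. Thus $\mathcal K'$ is generated by the $E(I)$ as a module over
$$B=R[\sigma_1,\dots,\sigma_n]/(\sigma_1\cdots\sigma_n+1).$$

Define $\varphi:\mathcal L'\to B$ by sending nonseparating loops to $0$ and $\bar s_I$ to $\sigma_I$. This respects (2.1), and (2.3) with an empty face. A four-holed sphere has either no or two nonseparating boundary loops, and direct substitution verifies (2.2) in both cases. The action of $\mathcal L'$ on $\mathcal K'$ is through $\varphi$.

Put $t_I=\sigma_I^2$ and $F(I)=\delta^{-1}\sigma_IE(I)$. By (2.3), $\varphi(F(I))=t_I-1$.

**6.3. Lemma.** *The map $\varphi$ sends $\mathcal K'$ isomorphically onto the ideal $\mathfrak t=(t_1-1,\dots,t_{n-1}-1)$ of $B$.*

*Proof.* Let $I,J$ be disjoint. Take a twisted pair with face $I$. Let $s_{I\cup J}$ enclose $s_I$ and $s_J$ along an arc crossing $\alpha$ once and missing $\beta$. Then $s_{I\cup J}E(I)=D(s_{I\cup J}\alpha,\beta)$.

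In (2.2), the two connected terms form twisted pairs with $\beta$ having face $J$. The loop multiplying $s_I$ gives face $I\cup J$, and the loop multiplying $s_J$ gives an empty face. So $s_{I\cup J}E(I)=\delta E(J)+s_IE(I\cup J)$. Equivalently,
$$F(I\cup J)=F(J)+t_JF(I).\tag{6.1}$$
Since $F(\{1,\dots,n\})=0$, the elements $F_i=F(\{i\})$ with $i<n$ generate $\mathcal K'$. Symmetry in (6.1) gives $(t_j-1)F_i=(t_i-1)F_j$. The elements $t_i-1$ with $i<n$ form a regular sequence in the Laurent polynomial ring $B$. So these are exactly the Koszul relations presenting $\mathfrak t$. $\square$

**6.4. Proof of Theorem 1.3(2).** The module $\mathcal K$ is the quotient of $\mathcal K'$ by the defects of the relations (2.5). We compute their images under $\varphi$.

- If the four-holed sphere has boundary $s_I,s_J$ and two nonseparating loops, the image is $\delta^2(1-t_I)(1-t_J)$.
- If it has boundary $s_I,s_J,s_U,s_{I\cup J\cup U}$, the image is $\delta^2(1-t_I)(1-t_J)(1-t_U)$.

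These elements generate $\mathfrak t^2$; to obtain $(t_i-1)^2$, take $I=\{i\}$ and $J=I^c$. Hence $\mathcal K\cong\mathfrak t/\mathfrak t^2$. This is free of rank $n-1$ over $B/\mathfrak t$, which is free of rank $2^{n-1}$ over $R$. Since $\mathcal K$ acts on itself through $\mathfrak t$, we have $\mathcal K^2=0$. $\square$

In particular, $\sigma_i^2$ acts as $1$ on $\mathcal K$, and (6.1) gives
$$\textstyle\sum_i\sigma_iE(\{i\})=0\quad\text{in }\mathcal L.\tag{6.2}$$

## §7. The Proof of the Main Theorem in Higher Genus

**7.1.** Let $Z$ be a surface of genus two with boundary, and let $d\subset Z$ be a nonseparating loop. Cutting along $d$ gives a surface $Z_d$ of genus one with new holes $d^+,d^-$. Write $E_d(I)$ for the image of $E(I)$ in $\mathcal L(Z)$.

By §6, each $E=E_d(I)$ is killed on both sides by the loops which are nonseparating in $Z_d$. Moreover,
$$dE=Ed,\qquad d^2E=\delta^2E,\qquad sE=-\delta E,\tag{7.1}$$
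where $s$ bounds any one-holed torus containing $d$. The last formula holds because $s$ encloses exactly $d^+,d^-$ in $Z_d$.

**Lemma.** *If $b$ is a component of $\partial Z$, then $E_d(\{b\})=0$.*

*Proof.* If $d,d'$ meet once, some twisted pair with face $b$ misses both. Hence $E_d(\{b\})=E_{d'}(\{b\})$. Any two nonseparating loops are connected by a chain of such steps [Lu1, §3.8], so this element is independent of $d$. It is therefore killed by every nonseparating loop, including $d$. Now (7.1) shows that it is zero. $\square$

**7.2. Proof of Theorem 1.3(1).** By Theorem 1.2, it suffices to show that every twisted pair has zero defect in $\mathcal L$.

If its faces are not joined, one of them has positive genus. The pair then lies in a subsurface $\Sigma_{2,2}$ having the other face as a boundary component, and Lemma 7.1 applies.

If its faces are joined, the pair lies in a subsurface $Z=\Sigma_{2,1}$. For an oriented nonseparating loop $d\subset Z$, let $d^+$ be its left copy and put $E(d)=E_d(\{d^+\})$. We must prove that all $E(d)$ vanish. By (6.2) and Lemma 7.1,
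$$E(-d)=-E(d).$$

Let $c$ meet $d$ once. Represent $E(d)$ by a twisted pair $(\alpha,\beta)$ such that $c$ meets $\alpha$ once and misses $\beta$. Then $cD(\alpha,\beta)=D(c\alpha,\beta)$, so
$$cE(d)=AE(T_cd)+A^{-1}E(T_c^{-1}d).\tag{7.2}$$
The formula for $E(d)c$ has $A$ inverted.

Normalize the intersection form by $T_xy=y+\langle x,y\rangle x$ in homology. If $\langle c,d\rangle=1$, then $T_cd=T_d^{-1}c$ and $T_c^{-1}d=-T_dc$ as oriented loops. Thus
$$cE(d)=AE(T_d^{-1}c)-A^{-1}E(T_dc).\tag{7.3}$$

*Step 1.* Let $a,d$ be disjoint with nonseparating union, and let $\langle c,a\rangle=\langle c,d\rangle=1$. Put $E_{ij}=E(T_a^iT_d^jc)$ and
$$p=E_{-1,-1},\qquad r=E_{1,1},\qquad m=E_{-1,1}-E_{1,-1}.$$
Expand the three identities $caE(d)=0$, $cdE(a)=0$ and $E(d)ac=0$ using (2.1), (7.3) and its mirror image. They become
$$A^2p-A^{-2}r=m,\qquad A^2p-A^{-2}r=-m,\qquad A^{-2}p-A^2r=m.$$
So $2m=0$ and $\delta(p-r)=0$. Hence $p=r$, $m=\kappa p$ and $2\kappa p=0$.

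Put $y=T_aT_dc$. The equation $p=r$, applied with $T_a^2y$ in place of $y$, says that $E(T_d^{-2}y)=E(T_a^2y)$. Whenever $a$ meets $y$ once, a suitable $d$ exists in $Z$. We conclude that, for all such $a,y$,
$$E(T_a^{-2}y)-E(T_a^2y)=\kappa E(y),\qquad 2\kappa E(y)=0.\tag{7.4}$$

*Step 2.* Fix $a$ and put $E=E(a)$. If $\langle c,a\rangle=1$, then (7.2)–(7.4) give
$$acE=\kappa E(c)+E(T_a^{-2}c)-E(T_a^2c)=0.\tag{7.5}$$
Let $z=T_ac$, and let $s$ bound the torus spanned by $a,c$. Formulas (2.1) and (2.3) give
$$s=Azac-A^2z^2-A^{-2}a^2-A^2c^2+\delta=Acza-A^2c^2-A^{-2}z^2-A^2a^2+\delta,$$
and also $Aza-A^{-1}az=\kappa c$. Since (7.5) applies to $z$ as well, $AzaE=\kappa cE$.

Put $W=(c^2+z^2)E$ and apply both expressions for $s$ to $E$. Using (7.1), we obtain
$$A^2W=(2\delta-A^{-2}\delta^2)E,\qquad A^{-2}W=(2\delta-A^2\delta^2)E.$$
Eliminating $W$ gives $\kappa\delta(2-\delta^2)E=0$. Since $2\kappa E=0$ and $\delta$ is a unit, $\kappa E=0$.

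*Step 3.* It follows that $zaE=0$. Multiplying on the right by $a$ gives $zE=0$. So every loop meeting $a$ once kills $E(a)$, and this holds for all $a$. By (7.2),
$$E(T_z^2y)=-A^{-2}E(y)$$
whenever $z$ meets $y$ once.

In the torus spanned by $y,z$, with $\langle z,y\rangle=1$, we have $T_{y+z}^2T_z^2y=-y$. Applying the last formula twice gives $-E(y)=A^{-4}E(y)$. Thus $\delta E(y)=0$, and $E(y)=0$. $\square$

**7.3. Proof of Theorem 1.3(4).** Choose a residue field $k$ of $R$ in which $\delta=0$. Send each loop bounding a copy of $\Sigma_{2,1}$ to $\epsilon\in k[\epsilon]/(\epsilon^2)$, and send all other loops to $0$. Under our hypotheses, the former loops are nontrivial and do not bound one-holed tori.

Products of two loops map to zero. The only linear terms in the relations of $\mathcal L$ are nonseparating loops, boundaries of one-holed tori, and sums $A^2z+A^{-2}z'$ in which $z,z'$ differ by a Dehn twist. All of these map to zero. We therefore obtain a homomorphism on $\mathcal L$.

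Consider a twisted pair spanning the complement of a one-holed torus in $\Sigma_{2,1}$. By (2.3), its defect maps to $-\epsilon\neq0$. $\square$

**7.4. Proof of Theorem 1.1.** Take $A=-1$, so that $\delta=\delta^2-2=2$. After negating the value of each loop, the relations of $\mathcal L$ become the identities of [Lu1, §3.6]. So trace functions are the homomorphisms from $\mathcal L$.

By [PS], over any $R$ the same change of sign identifies $\mathcal S$ with the universal commutative algebra on symbols $[x]$, $x\in\pi_1(\Sigma)$, satisfying $[1]=2$ and $[x][y]=[xy]+[xy^{-1}]$. So characters are the homomorphisms which kill $\mathcal K$.

Parts (1) and (3), and the first half of (2), now follow from Theorem 1.3 and §5.3. For the second half of (2), map $B/\mathfrak t^2$ to $R[\epsilon]/(\epsilon^2)$ by $\sigma_1\mapsto1+\epsilon$, $\sigma_2\mapsto-1+\epsilon$, and $\sigma_i\mapsto1$ otherwise. Then $F_1$ maps to $2\epsilon\ne0$. The final assertion follows from §7.3 over $\mathbb F_2[\epsilon]/(\epsilon^2)$. $\square$

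## §8. Some Questions

We have not determined $\mathcal K$ when $\delta$ is not a unit, nor for planar surfaces when $2$ is not a unit. Theorem 1.2 gives generators for it in those cases. Is the planar kernel free of rank $N_n$ whenever $\delta$ is a unit?

It would also be useful to extract from Theorem 1.3(1) an explicit finite list of level-one relations in every genus, in the spirit of [Lu1, §9] and [Sa].
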